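\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
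\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp conditions for optimal relaxed control]{Sharp conditions for the
existence of optimal relaxed controls for dissipative stochastic PDEs in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range of exponents in which optimal relaxed controls exist for
dissipative semilinear stochastic evolution equations in Banach spaces. Brze\'zniak and
Serrano proved existence for a bounded, uncontrolled diffusion coefficient and a cost
that is coercive of order $\gamma>m/\kappa$, where $m$ is the degree of the drift and
$\kappa<1/2$ measures the regularity of the noise. We show that superlinear coercivity
is necessary and sufficient. We also let the diffusion coefficient be unbounded in the
state and in the control, and determine the admissible growth in both variables,
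including the critical cases. The proofs rest on a compactness theorem that assumes no
growth condition in the state, and on a tail estimate for the number of oscillations of
a stochastic convolution.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Banach space $(B,|\cdot|)$, a metrisable control set $M$ and a horizon $T>0$. We
ask when the cost
\begin{equation}\label{cost}
\Exp\Bigl[\int_0^T h(t,X(t),u(t))\,dt+\varphi(X(T))\Bigr]
\end{equation}
attains its infimum over the relaxed, that is measure-valued, controls of the equation
\begin{equation}\label{eq}
dX+AX\,dt=F(t,X,u)\,dt+G(t,X,u)\,dW,\qquad X(0)=x_0\in B.
\end{equation}
The operator $-A$ generates a compact semigroup $(S_t)$, and $W$ is a cylindrical
Wiener process. The example to keep in mind is
\begin{equation}\label{model}
\partial_tX=\partial_\xi^2X+f(t,\xi,X,u)+g(t,\xi,X,u)\,\dot W,\qquad \xi\in(0,1),
\end{equation}
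with space-time white noise and a cost that depends on finitely many point values
$X(t,\xi_i)$. Such a cost calls for a state space of continuous functions.

The problem is governed by a few exponents. The noise takes values in a space
$E\supset B$, and $\|S_t\|_{\Lin(E,B)}\le Ct^{\kappa-1/2}$ with $0<\kappa\le1/2$. The
size of a control is measured by a function $\eta(t,u)$ with compact sublevel sets in
$u$, and
\begin{gather}
\seq{-Ax+F(t,x+y,u),z^*}\le-k_1|x|^\nu+k_2(1+|y|^m)+\eta(t,u),
\qquad z^*\in\partial|x|,\label{diss}\\
\|G(t,x,u)\|\le C\bigl(1+|x|^\theta+\eta(t,u)^\beta\bigr),\label{growth}
\end{gather}
while $h$ dominates $\eta^\gamma$. Brze\'zniak and Serrano \cite[Theorem 3.3]{BS}
proved that an optimal relaxed control exists when $\nu=1$, $G$ is bounded and
independent of $u$, and $\gamma>m/\kappa$. This condition always excludes $\gamma=2$.
For \eqref{model} with a cubic reaction term it reads $\gamma>12$.

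Our main result is that optimal relaxed controls exist throughout the class just
described \emph{if and only if}
\begin{equation}\label{gammarange}
\gamma>\max\{1,\beta/\kappa\}
\end{equation}
and
\begin{equation}\label{thetarange}
\begin{cases}\theta\le\theta_*&\text{if }\nu=1,\\
\theta<\nu\theta_*&\text{if }\nu>1,\end{cases}
\qquad\text{where }\ \theta_*:=\kappa+\frac{1-\kappa}{m}.
\end{equation}
When $\beta<\kappa$, and in particular in the setting of \cite{BS}, the power
$\eta^\gamma$ can be replaced by $\Theta(\eta)$ exactly when $\Theta$ is superlinear. We
also dispense with the UMD property, bounded imaginary powers, analyticity of the
semigroup, and the uniform continuity hypotheses that \cite{BS} places on $F$ and
$\varphi$. For \eqref{model}, the reaction term need not grow polynomially.

The martingale approach to relaxed control of diffusions was developed by El Karoui,
Nguyen and Jeanblanc-Picqu\'e \cite{EKNJ} and by Haussmann and Lepeltier \cite{HL}. We
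use their way of relaxing a controlled diffusion coefficient. For stochastic PDEs, early
results are due to Nagase and Nisio \cite{NN} and to G\k{a}tarek and Sobczyk \cite{GS},
whose method \cite{BS} carries over to Banach spaces. The later existence theorems known
to us are set in Hilbert state spaces. Manna and Mukherjee \cite{MM} treat hereditary
equations with L\'evy noise, Zong \cite{Zong} fully locally monotone equations, and
Criens \cite{Criens} McKean--Vlasov equations. Kapustyan, Martynyuk, Misiats and
Stanzhytskyi \cite{KMMS} allow non-polynomial reaction terms, for trace-class noise, an
additive $L^2$ control and a quadratic cost. In deterministic control, superlinear
coercivity is the classical condition of Nagumo, Tonelli and Cesari \cite{Cesari}.

Condition \eqref{thetarange} prevents explosion, so it should also be compared with
results on uncontrolled equations. Under \eqref{diss} with $\nu=1$, Brze\'zniak and
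G\k{a}tarek \cite{BG} take $G$ bounded. Kunze and van Neerven \cite{KvN} allow an
exponent $\theta$ close to $1/m$, and linear growth under stronger dissipativity. For
scalar reaction-diffusion equations, Salins \cite{Salins} proved non-explosion in the
range $\theta<1+\kappa(\nu-1)$, which is the case $\nu=m>1$ of \eqref{thetarange}.

The usual way to exploit \eqref{diss} is to subtract the stochastic convolution from
$X$. This costs the $m$-th power of its size. We restart the convolution whenever it
reaches a level $\ell$, so that we pay $\ell^m$ per unit of time and $\ell$ per restart.
Balancing the two gives $\theta_*$. Counting restarts resembles the greedy partitions of
Cass, Litterer and Lyons \cite{CLL}, and we do it by an adaptive dyadic subdivision in
the manner of Birman and Solomyak \cite{BiS}. The use of level crossings of $|X|$ comes
from \cite{Salins}. Compactness is proved separately, by the factorization method
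\cite{DKZ} and localisation as in \cite[Section 11.1]{SV}. It needs only that explosion
is impossible at finite cost. A deterministic relative of this fact is the boundedness
of reachable sets of forward complete systems \cite{LSW}.

Section \ref{sec:prelim} collects facts on Young measures and stochastic convolutions and
proves the counting estimate. Section \ref{sec:main} states the results and applies them
to \eqref{model}. Existence is proved in Section \ref{sec:proof}, and the
counterexamples are given in Section \ref{sec:sharp}.

\smallskip
\noindent\textbf{Notation.} We put $\CC=\CC([0,T];B)$ and
$\partial|x|=\{z^*\in B^*:|z^*|_{B^*}\le1,\ \seq{x,z^*}=|x|\}$. For a separable Hilbert
space $H$, the space of $\gamma$-radonifying operators from $H$ to $E$ is $\gamma(H,E)$,
and $\|\cdot\|$ without a subscript is its norm. The Borel probability measures on $M$
form $\mathcal P(M)$, and a bar denotes integration in the control variable:
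$\bar F(t,x,q)=\int_MF(t,x,u)\,q(du)$. We use the cut-off function
$\chi(s)=\min\{1,(s-1)^+\}$ and the convention $a^0=1$ for $a\in[0,\infty]$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Young measures and the stable topology}
Let $M$ be a metrisable Suslin space. Let $\Y$ be the set of Borel measures on
$M\times[0,T]$ whose second marginal is Lebesgue measure. It carries the stable
topology, generated by the maps $\lambda\mapsto\int_{M\times D}\psi(u)\,\lambda(du,dt)$
with $D$ Borel and $\psi\in\CC_b(M)$. An \emph{inf-compact integrand} is a Borel function
$\Psi:[0,T]\times M\to[0,\infty]$ such that $\{u:\Psi(t,u)\le L\}$ is compact for all $t$
and all $L<\infty$. The following facts are taken from \cite{CRV}; they are collected in
\cite[Section 2.2]{BS}.

\begin{prop}\label{young}
\begin{enumerate}[\rm(a)]
\item $\Y$ is separable and metrisable.
\item If $\Psi$ is an inf-compact integrand and $L<\infty$, then
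$\{\lambda:\int\Psi\,d\lambda\le L\}$ is compact.
\item Let $B$ be separable and let $f:[0,T]\times B\times M\to[0,\infty]$ be Borel, and
lower semicontinuous in $(x,u)$. Then
$(y,\lambda)\mapsto\int f(t,y(t),u)\,\lambda(du,dt)$ is lower semicontinuous on
$\CC\times\Y$.
\end{enumerate}
\end{prop}

\begin{lem}\label{disint}
Let $\lambda$ be a random element of $\Y$ on a filtered probability space. Suppose that
$\lambda(D\times[0,t])$ is adapted for each Borel set $D\subset M$. Then
$\lambda(du,dt)=q_t(du)\,dt$ a.s., for a predictable $\mathcal P(M)$-valued process $q$.
\end{lem}

\begin{proof}
Restrict $\Prob(d\omega)\lambda(\omega;du,dt)$ to the product of the predictable
$\sigma$-algebra and the Borel $\sigma$-algebra of $M$. As $M$ is Suslin, this measure
disintegrates as $q_t(\omega;du)\,dt\,\Prob(d\omega)$ with $q$ predictable. The process
$\lambda(D\times[0,t])-\int_0^tq_s(D)\,ds$ is then a continuous martingale of finite
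variation, hence zero. Let $D$ run through a countable generating algebra.
\end{proof}

\subsection{Stochastic convolutions in M-type 2 Banach spaces}

\begin{Assumption}\label{A1}
$E$ is a separable Banach space of martingale type $2$, and $B$ is a separable Banach
space continuously embedded in $E$. The operator $-A$ generates a $C_0$-semigroup $(S_t)$
on $E$, which restricts to a $C_0$-semigroup on $B$ with generator $-A_B$. For $t>0$,
$S_t$ is compact on $B$ and maps $E$ into $B$. For some $\kappa\in(0,1/2]$,
\[
\|S_t\|_{\Lin(E,B)}\le Ct^{\kappa-1/2},\qquad 0<t\le T.
\]
\end{Assumption}

This assumption is in force from now on. The space $E$ is reflexive and of type $2$.
Progressively measurable $\gamma(H,E)$-valued processes $\Phi$ can be integrated against
an $H$-cylindrical Wiener process, and for $p\ge2$ Burkholder's inequality
\begin{equation}\label{burk}
\Exp\Bigl|\int_0^T\Phi\,dW\Bigr|_E^p\le C\,\Exp\Bigl(\int_0^T\|\Phi\|^2dt\Bigr)^{p/2}
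\end{equation}
holds, see \cite[Section 2]{Brz}. We write
\[
(S*f)(t)=\int_0^tS_{t-r}f(r)\,dr,\qquad
(S\diamond\Phi)(t)=\int_0^tS_{t-r}\Phi(r)\,dW(r).
\]
For $v\in\CC$ and a closed interval $I\subset[0,T]$, set
\[
\osc(v,I)=\sup\{|v(t)-S_{t-s}v(s)|:\ s,t\in I,\ s\le t\}.
\]
The next lemma is a version of standard results \cite{DKZ,BG}. We prove it because our
semigroup need not be analytic.

\begin{lem}\label{conv}
\begin{enumerate}[\rm(a)]
\item The map $f\mapsto S*f$ sends uniformly integrable subsets of $L^1(0,T;B)$ to
relatively compact subsets of $\CC$.
\item Let $p>1/\kappa$ and $\Exp\int_0^T\|\Phi\|^pdt<\infty$. Then $S\diamond\Phi$ has a
version with paths in $\CC$, and for every closed interval $I\subset[0,T]$,
\begin{equation}\label{oscest}
\Exp\osc(S\diamond\Phi,I)^p\le C|I|^{\kappa p-1}\,\Exp\int_I\|\Phi\|^pdt,
\end{equation}
with $C$ independent of $I$ and $\Phi$. The laws of $S\diamond\Phi$ on $\CC$ are tight
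when $\Exp\int_0^T\|\Phi\|^pdt$ stays bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be $B$ or $E$, and let $k:(0,T]\to\Lin(V,B)$ be norm continuous with values in
the compact operators. The kernel $\chi(t/\eps)k(t)$, extended by zero to $t\le0$, is
uniformly norm continuous. The union of the images of the unit ball under its values is
totally bounded. By the Arzel\`a--Ascoli theorem, convolution with this kernel is compact
from $L^1(0,T;V)$ to $\CC$. At time $t$ it differs from convolution with $k$ by at most
\begin{equation}\label{remainder}
\int_0^{t\wedge2\eps}\|k(s)\|_{\Lin(V,B)}\,|f(t-s)|_V\,ds.
\end{equation}
A compact semigroup is norm continuous for $t>0$. Taking $V=B$ and $k(t)=S_t$ proves (a).

For (b), choose $\alpha$ with $\frac12-\kappa+\frac1p<\alpha<\frac12$, and take $V=E$ and
$k(t)=\pi^{-1}\sin(\pi\alpha)\,t^{\alpha-1}S_t$. This kernel has the properties above,
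because $S_t=S_{t-s}|_B\circ S_s$ for $0<s<t$. Its norm in
$L^{p/(p-1)}(0,a;\Lin(E,B))$ is at most $Ca^{\alpha+\kappa-1/2-1/p}$. By
\eqref{remainder}, convolution with $k$ is compact from $L^p(0,T;E)$ to $\CC$. Let
$v=S\diamond\Phi$ and let $s$ be the left endpoint of $I$. The stochastic Fubini theorem
gives the factorization
\[
v(t)-S_{t-s}v(s)=\int_s^tk(t-r)y(r)\,dr,\qquad
y(t)=\int_s^t(t-r)^{-\alpha}S_{t-r}\Phi(r)\,dW(r).
\]
By \eqref{burk} and Young's convolution inequality,
\[
\Exp\int_I|y|_E^p\,dt\le C|I|^{(1/2-\alpha)p}\,\Exp\int_I\|\Phi\|^pdt.
\]
The choice $I=[0,T]$ gives the continuous version and tightness. Since
$\osc(v,I)\le C\sup_{t\in I}|v(t)-S_{t-s}v(s)|$, H\"older's inequality gives
\eqref{oscest}.
\end{proof}

\subsection{Counting oscillations}
For $v\in\CC$ and $\ell>0$, let $N_\ell(v,I)$ be the least number of points needed to cut
$I$ into closed intervals $I'$ with $\osc(v,I')\le\ell$. It is finite, by uniform
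continuity of $(s,t)\mapsto v(t)-S_{t-s}v(s)$. It is lower semicontinuous in $v$ and
nondecreasing in $I$. Taking unions of cut points, we see that
\begin{equation}\label{subadd}
N_\ell(v_1+v_2,I)\le N_{\ell/2}(v_1,I)+N_{\ell/2}(v_2,I).
\end{equation}

\begin{lem}\label{count}
In the setting of Lemma \ref{conv}(b), for all real $\ell,n>0$,
\[
\Prob\bigl(N_\ell(S\diamond\Phi,I)\ge n\bigr)
\le C|I|^{\kappa p-1}\ell^{-p}n^{-\kappa p}\,\Exp\int_I\|\Phi\|^pdt,
\]
with $C$ independent of $I,\ell,n$ and $\Phi$.
\end{lem}

\begin{proof}
Put $D=|I|^{\kappa p-1}\ell^{-p}\,\Exp\int_I\|\Phi\|^pdt$. Call a dyadic subinterval $I'$
of $I$ \emph{bad} if $\osc(S\diamond\Phi,I')>\ell$, and let $n_j$ be the number of bad
intervals of length $2^{-j}|I|$. Then $n_j\le2^j$. By \eqref{oscest} and Chebyshev's
inequality, $\Exp n_j\le CD\,2^{-j(\kappa p-1)}$. There are finitely many bad intervals,
and the parent of a bad interval is bad. Cutting at all their midpoints therefore leaves
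only dyadic intervals that are not bad, so $N_\ell\le\sum_{j\ge0}n_j$.

If $n<2$, then $\Prob(N_\ell\ge n)\le\Prob(N_\ell\ge1)\le CD$, which is enough. Otherwise
choose $J\ge0$ with $2^J\le n/2<2^{J+1}$. Since $\sum_{j<J}n_j\le n/2$,
\[
\Prob(N_\ell\ge n)\le\frac2n\sum_{j\ge J}\Exp n_j\le CDn^{-\kappa p}.\qedhere
\]
\end{proof}

\section{The exact range of existence in the weak formulation}\label{sec:main}

\begin{Assumption}\label{A2}
$M$ is a metrisable Suslin space. The maps $F:[0,T]\times B\times M\to B$ and
$G:[0,T]\times B\times M\to\gamma(H,E)$ are Borel, and continuous in $(x,u)$. The running
cost $h:[0,T]\times B\times M\to(-\infty,\infty]$ is Borel, and lower semicontinuous in
$(x,u)$. The final cost $\varphi:B\to(-\infty,\infty]$ is lower semicontinuous.
\end{Assumption}

\begin{defi}\label{def:sol}
Fix $x_0\in B$. Let $(\Omega,\Fil,\FF,\Prob)$ satisfy the usual conditions and let
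$\tau\le T$ be a stopping time. Let $q$ be a progressively measurable
$\mathcal P(M)$-valued process. Let $X(\cdot\wedge\tau)$ be adapted and continuous in
$B$, with $X(0)=x_0$. The pair $(q,X)$ is a \emph{solution on $[0,\tau]$} if
\[
\int_0^\tau\!\!\int_M\bigl(|F(r,X(r),u)|+\|G(r,X(r),u)\|^2\bigr)\,q_r(du)\,dr<\infty
\quad\text{a.s.}
\]
and if, for every $\zeta\in D(A^*)\subset E^*$,
\[
\MM^\zeta(t)=\seq{X(t\wedge\tau)-x_0,\zeta}
+\int_0^{t\wedge\tau}\bigl(\seq{X(r),A^*\zeta}-\seq{\bar F(r,X(r),q_r),\zeta}\bigr)\,dr
\]
is a local martingale with quadratic variation
\[
Q^\zeta(t)=\int_0^{t\wedge\tau}\!\!\int_M|G(r,X(r),u)^*\zeta|_H^2\,q_r(du)\,dr.
\]
A \emph{weak admissible relaxed control} $\pi$ is a solution on $[0,T]$, together with
its stochastic basis, for which $\bar h(t,X(t),q_t)$ is $dt\otimes\Prob$-integrable and
$\varphi(X(T))$ is integrable. The problem \textbf{(RCP)} is to minimise
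\[
\bar J(\pi)=\Exp\Bigl[\int_0^T\bar h(t,X(t),q_t)\,dt+\varphi(X(T))\Bigr]
\]
over all such $\pi$. It is \emph{feasible} if at least one such $\pi$ exists.
\end{defi}

The link with mild solutions is the following lemma, proved in the Appendix.

\begin{lem}\label{mild}
Let $(q,X)$ be a solution on $[0,\tau]$, let $p>1/\kappa$, and suppose that
$\Exp\int_0^\tau\int_M\|G(t,X(t),u)\|^pq_t(du)\,dt<\infty$. On an extension of the
stochastic basis there are an $\ell^2$-cylindrical Wiener process and a progressively
measurable $\gamma(\ell^2,E)$-valued process $\Phi$ such that
\begin{equation}\label{Phibound}
\|\Phi(t)\|^p\le C_{E,p}\,\one_{\{t\le\tau\}}\int_M\|G(t,X(t),u)\|^p\,q_t(du)
\end{equation}
and, almost surely,
\begin{equation}\label{mildeq}
X(t)=S_tx_0+\int_0^tS_{t-r}\bar F(r,X(r),q_r)\,dr+(S\diamond\Phi)(t),\qquad t\le\tau.
\end{equation}
If $G$ does not depend on $u$, one may replace $\ell^2$ by $H$ and take
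$\Phi(t)=\one_{\{t\le\tau\}}G(t,X(t))$. Conversely, under the same integrability
conditions, \eqref{mildeq} with this $\Phi$ implies the martingale property in Definition
\ref{def:sol}.
\end{lem}

\begin{Assumption}\label{A3}
There are exponents $1\le\nu\le m$ and $\theta,\beta\ge0$, and an inf-compact integrand
$\eta$, with the following properties.
\begin{enumerate}[\rm(1)]
\item For each $R$ there is $C_R$ such that $|F(t,x,u)|\le C_R(1+\eta(t,u))$ when
$|x|\le R$.
\item Inequality \eqref{diss} holds for all $t$, $u$, all $x\in D(A_B)\setminus\{0\}$ and
all $y\in B$ with $|y|\le|x|/2$. Here $k_2>0$ and $k_1\in\R$, with $k_1>0$ if $\nu>1$.
\item Inequality \eqref{growth} holds for all $t,x,u$.
\end{enumerate}
\end{Assumption}

Let $\Theta:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, and put
$\Theta(\infty)=\infty$. We call the cost \emph{$\Theta$-coercive} if, for some $c,C>0$,
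\begin{equation}\label{coercive}
h(t,x,u)\ge c\,\Theta(\eta(t,u))-C(1+|x|),\qquad\varphi(x)\ge-C(1+|x|).
\end{equation}
We say that $(\kappa,\nu,m,\theta,\beta,\Theta)$ has the \emph{existence property} if an
optimal control exists for every feasible problem \textbf{(RCP)} that satisfies
Assumptions \ref{A1}--\ref{A3} with these exponents and has a $\Theta$-coercive cost.

\begin{theorem}\label{main}
Let $0<\kappa\le1/2$, $1\le\nu\le m$ and $\theta,\beta\ge0$.
\begin{enumerate}[\rm(a)]
\item For $\Theta(r)=r^\gamma$ with $\gamma>0$, the existence property holds if and only
if \eqref{gammarange} and \eqref{thetarange} hold.
\item For $\beta<\kappa$ and arbitrary $\Theta$, the existence property holds if and only
if \eqref{thetarange} holds and $\Theta(r)/r\to\infty$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 3.3]{BS}. In that result $\mathbf E$ is a UMD
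space of type $2$, hence of martingale type $2$, and the semigroup is analytic and
compact on $\mathbf E$. After a shift of $A$, one has
$D(A^\delta)\hookrightarrow B\hookrightarrow\mathbf E$, and $A^{-\sigma}G$ is bounded in
$\gamma(H,\mathbf E)$, with $\sigma+\delta<1/2$. Let $E$ be the completion of $\mathbf E$
in the norm $|A^{-\sigma}\cdot|_{\mathbf E}$. Then Assumption \ref{A1} holds with
$\kappa=\frac12-\sigma-\delta$, and Assumption \ref{A3} holds with $\nu=1$ and
$\theta=\beta=0$; part (1) follows from \eqref{diss} at $x=0$, which is assumed there. A
uniformly continuous $\varphi$ grows at most linearly, and the two notions of control
agree by Lemma \ref{mild}. Thus the hypothesis
$\gamma>2m/(1-2(\sigma+\delta))$ of \cite{BS} can be replaced by $\gamma>1$.
\end{rem}

The existence statements will be deduced from the next result, in which neither
dissipativity nor any growth rate in the state appears.

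\begin{theorem}\label{compact}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $\Psi$ be an inf-compact integrand and
let $p>1/\kappa$. Suppose that for all $R,\eps>0$,
\begin{equation}\label{local}
|F(t,x,u)|\le\eps\Psi(t,u)+C_{R,\eps},\qquad
\|G(t,x,u)\|^p\le C_R(1+\Psi(t,u))\qquad(|x|\le R).
\end{equation}
Suppose also that there is no explosion at finite cost:
\begin{enumerate}
\item[\rm(NE)] if $(q,X)$ is a solution on each $[0,\tau_k]$, where
$\tau_1\le\tau_2\le\dots\le T$, and if $\Exp\int_0^T\bar\Psi(t,q_t)\,dt<\infty$, then
$\sup_k\sup_{t\le\tau_k}|X(t)|<\infty$ a.s.
\end{enumerate}
Then, for each $L<\infty$, the laws of $(X,q_t(du)dt)$ for the solutions on $[0,T]$ with
$\Exp\int_0^T\bar\Psi(t,q_t)\,dt\le L$ form a weakly sequentially compact set of measures
on $\CC\times\Y$. In particular, if $h\ge\Psi-C$, $\varphi\ge-C$ and
{\rm\textbf{(RCP)}} is feasible, then an optimal control exists.
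\end{theorem}

The proofs occupy Sections \ref{sec:proof} and \ref{sec:sharp}. We first return to the
model equation.

\begin{ex}[Reaction-diffusion equations with space-time white noise]\label{ex:rd}
Consider \eqref{model} with Neumann boundary conditions, $B=\CC([0,1])$ and a metrisable
Suslin control set. Let $f,g:[0,T]\times[0,1]\times\R\times M\to\R$ be Borel, and
continuous in the last three variables. For an inf-compact integrand $\eta$, assume that
$|f(t,\xi,x,u)|\le C_R(1+\eta(t,u))$ when $|x|\le R$, and that
\begin{gather*}
f(t,\xi,x,u)\sgn x\le-k_1|x|^\nu+k_2+\eta(t,u),\\
|g(t,\xi,x,u)|\le C\bigl(1+|x|^\theta+\eta(t,u)^\beta\bigr),
\end{gather*}
where $\nu\ge1$, and $k_1>0$ if $\nu>1$. No growth rate is imposed on $|f|$. Take
\[
h(t,x,u)=h_0(t,x(\xi_1),\dots,x(\xi_n),u)+\eta(t,u)^\gamma,
\]
where $h_0\ge0$ is Borel, and lower semicontinuous for fixed $t$. Let $\varphi\ge0$ be
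lower semicontinuous.
\end{ex}

\begin{cor}\label{cor:rd}
In Example \ref{ex:rd}, let $\gamma>\max\{1,4\beta\}$, and let $\theta\le1$ or
$\theta<(\nu+3)/4$. If {\rm\textbf{(RCP)}} is feasible, it has an optimal control.
\end{cor}

\begin{proof}
Let $A=-\partial_\xi^2$ with Neumann conditions, and take $2<s<\infty$ and
$\frac14<\sigma<\frac12-\frac1{2s}$. Let $E$ be the completion of $L^s(0,1)$ in the norm
$|(1+A)^{-\sigma}\cdot|_{L^s}$. The usual heat kernel bounds give Assumption \ref{A1}
with $\kappa=\frac12-\sigma-\frac1{2s}$, which can be taken arbitrarily close to $1/4$.
The normalised eigenfunctions of $A$ are uniformly bounded and
$\sum_k(1+\pi^2k^2)^{-2\sigma}<\infty$, so the embedding of $H=L^2(0,1)$ in $E$ is
$\gamma$-radonifying. Let $G(t,x,u)$ be multiplication by $g(t,\cdot,x(\cdot),u)$ followed
by this embedding, and let $F$ be the Nemytskii operator of $f$. Assumption \ref{A2} and
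parts (1) and (3) of Assumption \ref{A3} follow.

For $x\ne0$, an element of $\partial|x|$ is $\sgn x$ times a probability measure on
$\{\xi:|x(\xi)|=|x|\}$. At such a point $x''(\xi)\sgn x(\xi)\le0$ if $x\in D(A_B)$. If
$|y|\le|x|/2$, then $x(\xi)+y(\xi)$ has the sign of $x(\xi)$ and modulus between $|x|/2$
and $3|x|/2$. Hence part (2) holds with $m=\nu$, after changing $k_1$. Now
$\nu\theta_*=1+\kappa(\nu-1)$, and Theorem \ref{main} applies for $\kappa$ close to
$1/4$.
\end{proof}

\begin{rem}
For $f=x-x^3+u$, $M=\R$, $\eta=|u|$ and uncontrolled $g$, the corollary allows every
$\gamma>1$ and every $\theta<3/2$. The proof also covers Dirichlet conditions, with
$B=\CC_0([0,1])$, if $f(t,\xi,0,u)=0$ at $\xi=0,1$. Theorem \ref{main} is sharp for the
class defined by Assumptions \ref{A1}--\ref{A3}. A particular equation may tolerate more
noise, as in \cite{Mueller}, and we do not claim that the corollary is sharp. In such
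cases Theorem \ref{compact} leaves only (NE) to be checked.
\end{rem}

\section{Proof of the existence theorems}\label{sec:proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $(q^n,X_n)$ be solutions on $[0,T]$. Put $\lambda_n=q^n_t(du)dt$ and
$K_n=\int\Psi\,d\lambda_n$, and suppose that $\Exp K_n\le L$. For integers $R>|x_0|$ set
\[
\tau_n^R=T\wedge\inf\{t:|X_n(t)|\ge R\},\qquad X_n^R=X_n(\cdot\wedge\tau_n^R).
\]

\noindent\textsc{Step 1.} Fix $R$. By \eqref{local} and Lemma \ref{mild},
$X_n^R=Y_n(\cdot\wedge\tau_n^R)$, where
\[
Y_n=S_\cdot x_0+S*f_n+S\diamond\Phi_n,\qquad
f_n(t)=\one_{\{t\le\tau_n^R\}}\bar F(t,X_n(t),q^n_t),
\]
and $\sup_n\Exp\int_0^T\|\Phi_n\|^pdt<\infty$. For Borel sets $D\subset[0,T]$ we have
$\int_D|f_n|\,dt\le\eps K_n+C_{R,\eps}|D|$. So on the event $\{K_n\le L'\}$, whose
probability is at least $1-L/L'$, the function $f_n$ lies in a fixed uniformly integrable
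set. By Lemma \ref{conv}, $(Y_n)$ is tight in $\CC$. So is $(X_n^R)$, because
$(y,s)\mapsto y(\cdot\wedge s)$ is continuous. By Proposition \ref{young}(b),
$(\lambda_n)$ is tight. Therefore
\[
\Xi_n=\bigl(\lambda_n,(X_n^R,\tau_n^R)_R\bigr)
\]
is tight in a countable product of separable metrisable spaces.

Pass to a subsequence that converges in law. By the Skorokhod--Dudley representation
theorem \cite[Theorem 4.30]{Kal}, we may assume that
$\Xi_n\to\Xi=(\lambda,(X^R,\tau^R)_R)$ almost surely on one probability space. The path
$X_n$ is recovered from $\Xi_n$, since it equals $X_n^R$ for large $R$. The following
relations are closed, so they pass to the limit:
\begin{equation}\label{closed}
\begin{gathered}
\tau^R\le\tau^{R+1},\qquad X^R=X^{R+1}(\cdot\wedge\tau^R),\qquad X^R(0)=x_0,\\
\sup_t|X^R(t)|\le R,\qquad(T-\tau^R)\bigl(R-|X^R(\tau^R)|\bigr)=0.
\end{gathered}
\end{equation}
Thus there is a process $X$ on $\bigcup_R[0,\tau^R]$ with $X(\cdot\wedge\tau^R)=X^R$.
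Proposition \ref{young}(c) and Fatou's lemma give $\Exp\int\Psi\,d\lambda\le L$.

\smallskip
\noindent\textsc{Step 2.} Let $\mathcal G_s$ be generated by the variables
\begin{equation}\label{gen}
X^R(r),\qquad\tau^R\wedge r,\qquad\int_{M\times[0,r]}\psi(u)\,\lambda(du,dt),
\end{equation}
for all $R$, all $r\le s$ and all $\psi\in\CC_b(M)$. Let $\FF$ be the usual augmentation
of $(\mathcal G_s)$. Since $\{\tau^R<s\}=\{\tau^R\wedge s<s\}$, each $\tau^R$ is an
$\FF$-stopping time. By Lemma \ref{disint}, $\lambda=q_t(du)dt$ with $q$ predictable. We
claim that $(q,X)$ is a solution on each $[0,\tau^R]$. The integrability requirement
follows from \eqref{local}.

Fix $R$, $t$ and $\zeta\in D(A^*)$, and let $f$ be $\seq{F,\zeta}$ or $|G^*\zeta|_H^2$.
As $p>2$, \eqref{local} gives $|f|\le\eps\Psi+C_\eps$ for $|x|\le R$. Let $f_\eps$ be $f$
truncated at $\pm C_\eps$, so that $|f-f_\eps|\le\eps\Psi$ there. For each sample point,
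apply Proposition \ref{young}(c) to $C_\eps\pm\one_{[0,t\wedge\tau^R]}f_\eps$. Together
with $\tau_n^R\to\tau^R$, this gives
\[
\int_{M\times[0,t\wedge\tau_n^R]}f_\eps(r,X_n^R(r),u)\,d\lambda_n\longrightarrow
\int_{M\times[0,t\wedge\tau^R]}f_\eps(r,X^R(r),u)\,d\lambda
\]
almost surely and boundedly. Replacing $f_\eps$ by $f$ changes each side by at most
$\eps L$ in $L^1(\Omega)$. Hence the same convergence holds for $f$, in $L^1(\Omega)$.

Let $\MM_n,Q_n$ and $\MM,Q$ be the processes of Definition \ref{def:sol}, stopped at
$\tau_n^R$ and $\tau^R$ respectively. They are Borel functions of $\Xi_n$ and $\Xi$. We
have shown that $\MM_n(t)\to\MM(t)$ and $Q_n(t)\to Q(t)$ in $L^1$. By the
Burkholder--Davis--Gundy inequality and \eqref{local}, $\sup_t|\MM_n(t)|$ is bounded in
$L^p$. So $\MM_n(t)^2\to\MM(t)^2$ in $L^1$ as well. Let $s<t$, and let $\Gamma(\Xi)$ be a
bounded continuous function of finitely many of the variables \eqref{gen}. Then
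\[
\Exp\bigl[\Gamma(\Xi_n)(\MM_n(t)-\MM_n(s))\bigr]=0,
\]
and the same holds with $\MM_n^2-Q_n$ in place of $\MM_n$. Letting $n\to\infty$ shows
that $\MM$ and $\MM^2-Q$ are $(\mathcal G_s)$-martingales. Being continuous, they are
$\FF$-martingales. This proves the claim.

\smallskip
\noindent\textsc{Step 3.} By (NE), almost surely $\sup_t|X^R(t)|<R$ for some $R$. For this
$R$ we have $\tau^R=T$, by \eqref{closed}. Moreover $\sup_t|X_n^R(t)|<R$ for large $n$,
so that $X_n=X_n^R$. Hence $(q,X)$ is a solution on $[0,T]$, and
$(X_n,\lambda_n)\to(X,\lambda)$ almost surely. This proves compactness.

If $h\ge\Psi-C$ and $\varphi\ge-C$, then $\Exp K_n$ is bounded along a minimising
sequence. By Proposition \ref{young}(c) and Fatou's lemma, the limit is admissible and
optimal.
\end{proof}

\subsection{The a priori estimate}
In this subsection Assumptions \ref{A1}--\ref{A3} hold. Put $k_0=4^{-\nu}k_1$ if $k_1>0$,
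and $k_0=2^\nu k_1$ otherwise. We begin with a deterministic inequality.

\begin{lem}\label{path}
Let $y,v\in\CC$, $0\le s<t\le T$, and let $(q_r)$ be a measurable $\mathcal P(M)$-valued
function with $\int_0^t\bar\eta(r,q_r)\,dr<\infty$. Suppose that
$y=S_\cdot x_0+S*f+v$ on $[0,t]$, where $f(r)=\bar F(r,y(r),q_r)$. If $R/2\le|y|\le R$ on
$[s,t]$ and $0<\ell\le R/8$, then
\begin{equation}\label{pathineq}
\begin{split}
|y(t)|-|y(s)|\le{}&\ell\bigl(1+N_\ell(v,[s,t])\bigr)\\
&+(t-s)\bigl(k_2(1+\ell^m)-k_0R^\nu\bigr)+\int_s^t\bar\eta(r,q_r)\,dr.
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By summing over an optimal partition, we may assume that $\osc(v,[s,t])\le\ell$. On
$[s,t]$ put $w(r)=v(r)-S_{r-s}v(s)$ and $z=y-w$. Then $|w|\le\ell$,
$3R/8\le|z|\le9R/8$, and
\[
z(r)=S_{r-s}y(s)+\int_s^rS_{r-r'}f(r')\,dr'.
\]
Let $J_j=j(j+A_B)^{-1}$ and $z_j=J_jz$. Since $z_j\to z$ uniformly, for large $j$ we have
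$R/4\le|z_j|\le2R$, and so $|w|\le|z_j|/2$. The operator $A_BJ_j$ is bounded. Hence
$z_j\in W^{1,1}(s,t;B)$, and
\[
z_j'=-A_Bz_j+\bar F(r,z_j+w,q_r)+d_j,\qquad d_j=J_jf-\bar F(r,z_j+w,q_r).
\]
By Assumption \ref{A3}(1), the continuity of $F$ and dominated convergence, $d_j\to0$ in
$L^1(s,t;B)$.

For almost every $r$, both $z_j$ and $|z_j|$ are differentiable at $r$. For
$z^*\in\partial|z_j(r)|$, the function $|z_j|-\seq{z_j,z^*}$ has a minimum at $r$, so
$|z_j|'(r)=\seq{z_j'(r),z^*}$. Integrating \eqref{diss} against $q_r$ gives
\[
|z_j|'\le-k_0R^\nu+k_2(1+\ell^m)+\bar\eta(r,q_r)+|d_j|.
\]
Integrate in time, let $j\to\infty$, and use $z(s)=y(s)$ and $|y(t)|\le|z(t)|+\ell$.
\end{proof}

\begin{prop}\label{apriori}
Assume \eqref{thetarange}. Let $p>1/\kappa$, and let $\Psi$ be an inf-compact integrand
such that
\begin{equation}\label{Psi}
\eta\le\eps\Psi+C_\eps\ \text{ for every }\eps>0,\qquad\eta^{\beta p}\le C(1+\Psi).
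\end{equation}
For a solution on $[0,\tau]$, put $X^*=\sup_{t\le\tau}|X(t)|$ and
$\EE=\Exp\int_0^\tau\bar\Psi(t,q_t)\,dt$.
\begin{enumerate}[\rm(a)]
\item For each $\eps>0$ there is $C'_\eps$, independent of the solution and of $\tau$,
such that $\Exp X^*\le\eps\EE+C'_\eps$.
\item The variables $X^*$ are uniformly integrable over any family of solutions on which
$\EE$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\EE<\infty$. By further stopping and monotone convergence, we may
also assume that each $X^*$ is a bounded random variable. Extend $X$ by the constant
$X(\tau)$ after $\tau$, and put
\[
X^*_t=\sup_{s\le t}|X(s)|,\qquad U=\int_0^\tau\bar\eta(t,q_t)\,dt,\qquad b=p\theta_*.
\]
Note that $b\ge\kappa p>1$. For $I=[t_0,t_1]\subset[0,T]$ let $Z=X^*_{t_1}$ and
$Y=2X^*_{t_0}+8U$. We shall show that
\begin{equation}\label{tail}
\Prob(Z\ge R>Y)\le C|I|^{\kappa p}R^{-b}\,\Exp(Z\wedge R)^b+CR^{-b}(1+\EE)
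\end{equation}
whenever $R\ge R_0$ and $|I|\le\Delta_0$. The constants $C$, $\Delta_0>0$ and
$R_0>1+|x_0|$ will not depend on $I$, $\tau$ or the solution.

Fix $R$. Apply Lemma \ref{mild} up to the minimum of $\tau$ and the first time at which
$|X|=R$. Let $\Phi$ be the resulting integrand, and put $v=S\diamond\Phi$. By
\eqref{Phibound}, \eqref{growth} and \eqref{Psi},
\begin{equation}\label{PhiR}
\|\Phi(t)\|^p\le
C_0\bigl(1+(X^*_t\wedge R)^{\theta p}+\one_{\{t\le\tau\}}\bar\Psi(t,q_t)\bigr).
\end{equation}
On the event $\{Z\ge R>Y\}$, let $t$ be the first time at which $|X|=R$, and let $s$ be
the last time before $t$ at which $|X|=R/2$. Then $[s,t]\subset I\cap[0,\tau]$ and
$U<R/8$. For $\ell\le R/8$, Lemma \ref{path} gives on this event
\begin{equation}\label{cross}
\tfrac38R\le\ell\bigl(1+N_\ell(v,[s,t])\bigr)+(t-s)\bigl(k_2(1+\ell^m)-k_0R^\nu\bigr).
\end{equation}

\smallskip
\noindent\textsc{Step 1.} Let $\nu=1$. Take $\ell=R^{1/m}/8$ and
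$\Delta_0=1/(16k_2+16|k_1|)$. The last term of \eqref{cross} is then at most $R/8$, and
so is $\ell$. Hence $N_\ell(v,I)\ge R/(8\ell)=R^{1-1/m}$. Since
$\frac1m+\kappa(1-\frac1m)=\theta_*$, Lemma \ref{count} gives
\[
\Prob(Z\ge R>Y)\le C|I|^{\kappa p-1}R^{-b}\,\Exp\int_I\|\Phi\|^pdt.
\]
Now \eqref{tail} follows from \eqref{PhiR} and $\theta p\le b$.

\smallskip
\noindent\textsc{Step 2.} Let $\nu>1$. Put $c=\min\{k_0/2,1/8\}$ and
$\ell=cR^{\nu/m}/(2+2k_2)$. Then $\ell\le cR/2$, and for large $R_0$,
\[
k_2(1+\ell^m)-k_0R^\nu\le-cR^\nu.
\]
Cut $[0,T]$ into intervals $I_j$ of length $R^{1-\nu}$, the last one possibly shorter. At
most $(t-s)R^{\nu-1}+2$ of them are needed to cover $[s,t]$. If each of them satisfied
$\ell(1+N_\ell(v,I_j))\le cR$, then \eqref{cross} would give $3R/8\le2cR$, which is
false. So $N_\ell(v,I_j)\ge cR/(2\ell)$ for some $j$.

Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1=\Phi\one_{\{\|\Phi\|^p\le4C_0R^{\theta p}\}}$.
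By \eqref{PhiR}, $\Exp\int_0^T\|\Phi_2\|^pdt\le2C_0\EE$. By \eqref{subadd},
$N_{\ell/2}(S\diamond\Phi_i,I_j)\ge cR/(4\ell)$ for some $i$ and $j$. Apply Lemma
\ref{count} to $\Phi_i$ with an exponent $p_i>1/\kappa$, and sum over $j$. We have
\[
R^{(1-\nu)(\kappa p_i-1)}\,\ell^{-p_i}(R/\ell)^{-\kappa p_i}
=CR^{\nu-1-\nu\theta_*p_i}.
\]
With $p_2=p$, it follows that
\[
\Prob(Z\ge R>Y)\le CR^{\nu-1-(\nu\theta_*-\theta)p_1}+CR^{\nu-1-\nu b}\,\EE.
\]
Because $\theta<\nu\theta_*$, the first exponent is at most $-b$ for large $p_1$. The
second is at most $-b$ because $(\nu-1)(b-1)\ge0$. This proves \eqref{tail}.

\smallskip
\noindent\textsc{Step 3.} For $L\ge R_0$ let
$\phi_L(x)=\int_L^\infty R^{-b}(x\wedge R)^b\,dR$. Then $0\le\phi_L'\le b/(b-1)$, and
$\phi_L(x)=x^bL^{1-b}/(b-1)$ for $x\le L$. So for $0\le L'\le L$,
\[
\phi_L(x)\le\frac{(L')^bL^{1-b}}{b-1}+\frac b{b-1}(x-L')^+.
\]
Partition $[0,T]$ into finitely many intervals $I$ with $|I|\le\Delta_0$ and
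$C|I|^{\kappa p}b/(b-1)\le1/2$, where $C$ is the constant in \eqref{tail}. On each of
them, integrating \eqref{tail} over $R\ge L$ yields
\begin{equation}\label{ui}
\Exp(Z-L)^+\le\Exp(Y-L)^++\tfrac12\Exp(Z-L')^++CL^{1-b}\bigl(1+\EE+(L')^b\bigr).
\end{equation}
Take $L'=0$. Since $\Exp Z<\infty$, we obtain
\[
\Exp X^*_{t_1}\le2L+4\Exp X^*_{t_0}+16\,\Exp U+2CL^{1-b}(1+\EE).
\]
By \eqref{Psi}, $\Exp(U-C_\eps T)^+\le\eps\EE$ for every $\eps>0$. As $L$ may be taken
arbitrarily large, (a) follows by induction over the partition.

For (b), let $\mathfrak u(Z)=\lim_{L\to\infty}\sup\Exp(Z-L)^+$, the supremum being over
the family. This number is finite by (a), and it vanishes exactly when the variables $Z$
are uniformly integrable. Letting first $L\to\infty$ and then $L'\to\infty$ in
\eqref{ui} gives $\mathfrak u(Z)\le\mathfrak u(Y)+\frac12\mathfrak u(Z)$. The variables
$U$ are uniformly integrable, by the bound just stated. Uniform integrability therefore
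passes from $X^*_{t_0}$ to $X^*_{t_1}$, and (b) follows by induction.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Put $\Psi=c\,\Theta(\eta)$, with $c$ from \eqref{coercive}. This is an inf-compact
integrand. Choose $p>1/\kappa$ with $\beta p\le\gamma$ in case (a), and with
$\beta p\le1$ in case (b). Then \eqref{Psi} and \eqref{local} hold. Proposition
\ref{apriori}(a) and monotone convergence give (NE).

Let $\pi$ be admissible. By \eqref{coercive}, $\int_0^T\bar\Psi\,dt<\infty$ almost
surely. Let $\tau_k=T\wedge\inf\{t:\int_0^t\bar\Psi\,dr\ge k\}$ and
$\EE_k=\Exp\int_0^{\tau_k}\bar\Psi\,dt$. By \eqref{coercive} and Proposition
\ref{apriori}(a),
\[
\EE_k\le\Exp\int_0^T|\bar h(t,X(t),q_t)|\,dt+\tfrac12\EE_k+C.
\]
Hence $\EE=\Exp\int_0^T\bar\Psi\,dt$ is finite. The same two facts, applied on $[0,T]$,
now give $\EE\le\bar J(\pi)+\frac12\EE+C$.

Thus $\bar J$ is bounded below, and $\EE$ is bounded along a minimising sequence
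$(\pi_n)$. By Theorem \ref{compact}, we may assume that $(X_n,\lambda_n)$ converges almost
surely to the pair $(X,\lambda)$ of a solution on $[0,T]$. By Proposition
\ref{apriori}(b), $X_n\to X$ in $L^1(\Omega;\CC)$. Apply Proposition \ref{young}(c) and
Fatou's lemma to the nonnegative functions $h+C(1+|x|)$ and $\varphi+C(1+|x|)$. The
expectations of the added terms converge. So the limit is admissible, and its cost is at
most $\lim_n\bar J(\pi_n)$.
\end{proof}

\section{Proof of necessity}\label{sec:sharp}

Three examples complete the proof of Theorem \ref{main}, one for each condition. In each
of them $H=\R$, the space $E$ is a Hilbert space, and the costs are continuous and
nonnegative.

We use two elementary facts. First, let $A$ be diagonal on $\ell^2$, with eigenvalues
$1\le a_j\to\infty$, and let $E$ be the weighted $\ell^2$ space in which the $j$-th unit
vector has norm $a_j^{\kappa-1/2}$. Then Assumption \ref{A1} holds with $B=\ell^2$,
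because $a^{1/2-\kappa}e^{-at}\le Ct^{\kappa-1/2}$. Moreover $\seq{Ax,z^*}\ge0$ for
$x\in D(A_B)$ and $z^*\in\partial|x|$. Second, in any normed space,
$\seq{x+y,z^*}\ge|x+y|-2|y|$ for $z^*\in\partial|x|$. Hence, for $a\ge1$,
\begin{equation}\label{power}
\seq{-|x+y|^{a-1}(x+y),z^*}\le-\tfrac34|x+y|^a+C|y|^a,\qquad
|x+y|^a\ge2^{1-a}|x|^a-|y|^a.
\end{equation}

\subsection{The cost must be superlinear}
Suppose that $\Theta(r_j)\le Cr_j$ along a sequence $2\le r_j\uparrow\infty$. This covers
$\Theta(r)=r^\gamma$ with $\gamma\le1$. Take $B=E=\R$, $A=0$, $G=0$, $x_0=0$, $T=1$,
$M=\{0,r_1,r_2,\dots\}$, $\eta=u$, and
\[
F=u-|x|^{\nu-1}x,\qquad h=u+2\bigl|1-|x|^\nu\bigr|,\qquad\varphi=|1-x|.
\]
The assumptions hold by \eqref{power}, and the cost is $\Theta$-coercive. Every solution
is nonnegative and satisfies $X'=\bar u-X^\nu$, where $\bar u(t)$ is the mean of $q_t$.
Therefore
\[
\bar J=\Exp\Bigl[\int_0^1\bigl(X^\nu+2|1-X^\nu|\bigr)\,dt+X(1)+|1-X(1)|\Bigr]>2.
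\]
The inequality is strict because the integrand exceeds $1$ unless $X=1$, while $X$ is
continuous and $X(0)=0$. Now use $u=r_j$ until $X$ reaches $1$, and a relaxed control of
mean $1$ afterwards. This costs at most $2+1/(r_j-1)$. The infimum is $2$, and it is not
attained.

\subsection{The condition \texorpdfstring{$\gamma>\beta/\kappa$}{on controlled noise}}
Let $0<\gamma\le\beta/\kappa$. Take $B=\ell^2$ with unit vectors $(e_j)_{j\ge1}$,
$a_j=2^j$, $x_0=0$, $T=1$ and $M=\{0,1,2,\dots\}$. Put $G(x,0)=0$ and $\eta(0)=0$, and for
$j\ge1$,
\[
G(x,j)=(1-|x|)^+\,2^{j/2}e_j,\qquad\eta(j)=2^{j\kappa/\beta}.
\]
With a constant $L>0$ to be chosen, let
\[
F(x)=-\chi(|x|)|x|^{\nu-1}x,\qquad h(t,j)=(2-t)\eta(j)^{\beta/\kappa},\qquad
\varphi(x)=L(1-|x|^2)^+.
\]
Then $\|G\|\le\eta^\beta$ and $h\ge\eta^\gamma-1$. The drift differs from $-|x|^{\nu-1}x$
by a bounded map, so \eqref{diss} follows from \eqref{power}.

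On a time interval where $|X|>1$, the martingale parts of the coordinates have constant
quadratic variation. They are therefore constant, and each $|X_j|$ is nonincreasing
there. It follows that every solution stays in the closed unit ball, where $F=0$.

Let $\Sigma e_j=e_{j+1}$. Given an admissible $\pi$, define $\pi'$ as follows. Put
$X'(t)=\Sigma X((2t-1)^+)$ and $\Fil'_t=\Fil_{(2t-1)^+}$. For $t\le1/2$ let
$q'_t=\delta_0$. For $t>1/2$ let $q'_t$ be the image of $q_{2t-1}$ under the map that
fixes $0$ and sends $j\ge1$ to $j+1$. Since
\[
A\Sigma=2\Sigma A,\qquad G(\Sigma x,j+1)=\sqrt2\,\Sigma G(x,j)\quad(j\ge1),
\]
the pair $(q',X')$ is a solution. It has the same final cost as $\pi$. With
$k(s)=\int\eta^{\beta/\kappa}dq_s$, its running cost is
\[
\Exp\int_0^1\frac{3-s}2\,k(s)\,ds,\qquad\text{compared with}\qquad
\Exp\int_0^1(2-s)k(s)\,ds\quad\text{for }\pi.
\]
So $\bar J(\pi')<\bar J(\pi)$ unless $k=0$ almost everywhere. In that case $X=0$ and
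$\bar J(\pi)=L$. But the constant control $u=1$ gives a scalar equation with Lipschitz
coefficients, for which $\Exp|X(1)|^2>0$. Its cost is $3+L(1-\Exp|X(1)|^2)$, which is less
than $L$ when $L$ is large. For such $L$, no control is optimal.

\subsection{The growth of the noise in the state}
Suppose that \eqref{thetarange} fails. If $\nu>1$, put $\mu=\nu$. If $\nu=1$, take
$\mu>1$ close to $1$. In either case $\mu\ge\nu$, $\mu>1$, and
\begin{equation}\label{mu}
\max\{\mu\theta_*,\ \mu/m+\kappa(\mu-1)\}\le\theta.
\end{equation}
Indeed, for $\mu=\nu\le m$ the first entry is the larger one. As $\mu\downarrow1$, the
entries tend to $\theta_*$ and $1/m\le\theta_*$. Define
\[
c_1=\bigl(1+(1-2^{-2\mu/m})^{-1}\bigr)^{1/2},\qquad c_2=1+c_1^{m-1},\qquad
K=2(2^\nu+2)(4c_2)^{m/2}.
\]
Put $t_0=0$ and, for $j\ge0$,
\[
R_j=2^j,\qquad\ell_j=(KR_j^\mu)^{1/m},\qquad a_j=\ell_j^{m-1}+R_j^{\mu-1},\qquad
t_{j+1}=t_j+2R_j^{1-\mu}.
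\]
The horizon is $T=\lim_jt_j<\infty$.

The state is $x=(\rho,w)$, where $\rho\in\R$ and $w=(w_j)_{j\ge0}\in\ell^2(\R^2)$. Its
norm is $|x|=|\rho|+|w|$. Let $A(\rho,w)=(0,(a_jw_j)_j)$, and let $E$ be the product of
$\R$ and the weighted space described above. Take $x_0=(1,w^0)$, where $|w^0|\le1$ and
every $w^0_j$ is nonzero. Put $\eps_j=|w_j^0|e^{-c_2a_jT}$. Let $M=[0,1]$, $\eta=0$,
$h=1-u$, $\varphi=0$, and
\[
F(x,u)=\Bigl(\frac u2|w|^m-|\rho|^{\nu-1}\rho,\ -|w|^{m-1}w\Bigr).
\]
For $t_j\le t<t_{j+1}$, the vector $G(t,x)$ has only a $w_j$-component, equal to
\[
G_j(t,x)=\sqrt{a_j}\,\ell_j\;\chi\Bigl(\frac{16|\rho|}{R_j}\Bigr)
\frac{w_j^\perp}{\max\{|w_j|,\eps_j\}},
\]
where $\perp$ denotes rotation by a right angle. We set $G(T,\cdot)=0$.

We have $\partial|x|=\partial|\rho|\times\partial|w|$. By \eqref{power}, the left side of
\eqref{diss} is at most $-c(|\rho|^\nu+|w|^m)+C(1+|y|^m)$, for all $x\in D(A_B)$ and
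$y\in B$. As $m\ge\nu$, this gives \eqref{diss}. On $[t_j,t_{j+1})$ the coefficient $G$
vanishes unless $|\rho|>R_j/16$, and $\|G\|\le\ell_ja_j^\kappa\le CR_j^\theta$ by
\eqref{mu}. Thus \eqref{growth} holds, and all the assumptions are satisfied.

Consider any solution, and put $y_j=|w_j|^2$. We use the familiar fact that tangential
noise acts on the radius as a drift. Since $G_j$ is orthogonal to $w_j$, the martingale
term in It\^o's formula vanishes, and
\begin{equation}\label{radius}
y_j'=-2(a_j+|w|^{m-1})y_j+\one_{[t_j,t_{j+1})}|G_j|^2.
\end{equation}
Hence $y_j\le y_j(0)$ on $[0,t_j]$, and $y_j\le y_j(0)+\ell_j^2$ at all times. On
$[0,t_{j+1}]$ we obtain, in turn,
\begin{equation}\label{bounds}
|w|^2\le1+\sum_{i\le j}\ell_i^2\le c_1^2\ell_j^2,\qquad
a_j+|w|^{m-1}\le c_2a_j,\qquad|w_j|\ge\eps_j.
\end{equation}

\emph{The infimum is zero.} Use the control $u=\one_{[0,t_k)}$. On each $[0,t_j]$ the
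coefficients are locally Lipschitz in $B$, which is isomorphic to a Hilbert space. The
bound \eqref{bounds} controls $w$, and hence $\rho$. So there is a solution on $[0,T)$.
After $t_k$, $|\rho|$ is nonincreasing, and is therefore bounded by a constant. It follows
that $G$ vanishes along the solution from some fixed time $t_j$ on. From then on the
equation is deterministic, and $|\rho|$ and $|w|$ are nonincreasing, so the solution
extends continuously to $T$. The control is admissible, and its cost $T-t_k$ tends to
zero.

\emph{The infimum is not attained.} A control of cost zero has $q_t=\delta_1$ almost
everywhere, so that
\[
\rho'=\tfrac12|w|^m-|\rho|^{\nu-1}\rho.
\]
We show by induction that $\rho(t_j)\ge R_j$. This holds for $j=0$. Assume it for $j$, and
compare $\rho$ with the solution of $\tilde\rho'=-\tilde\rho^{\,\nu}$,
$\tilde\rho(t_j)=R_j$. On $[t_j,t_{j+1}]$ this gives
\[
\rho\ge R_j\exp(-2R_j^{\nu-\mu})\ge R_j/8.
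\]
Together with \eqref{bounds}, it shows that $|G_j|^2=a_j\ell_j^2$ there. By
\eqref{radius}, $y_j'\ge a_j(\ell_j^2-2c_2y_j)$. Each half of $[t_j,t_{j+1}]$ has length
$R_j^{1-\mu}\ge1/a_j$, so $y_j\ge\ell_j^2/(4c_2)$ on the second half. On that half,
whenever $\rho\le2R_j$,
\[
\rho'\ge\tfrac12(4c_2)^{-m/2}KR_j^\mu-2^\nu R_j^\nu\ge2R_j^\mu.
\]
Consequently $\rho(t_{j+1})\ge2R_j=R_{j+1}$, and the induction is complete. Thus $X$ is
unbounded on $[0,T)$, which contradicts its continuity on $[0,T]$. This finishes the
proof of Theorem \ref{main}. The same example shows that (NE) cannot be dropped from
Theorem \ref{compact}.\qed

\appendix
\section{The mild form of the relaxed equation}

We use two published results.
\begin{enumerate}[(i)]
\item If $E$ has type $2$, $q$ is a probability measure and $k\in L^2(q;\gamma(H,E))$,
then the operator $f\mapsto\int kf\,dq$ belongs to $\gamma(L^2(q;H),E)$. Its norm is at
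most $C_E\|k\|_{L^2(q;\gamma(H,E))}$. See \cite[Section 11]{vN}.
\item Let $E$ be separable and reflexive, and let $H'$ be a separable Hilbert space. Let
$\Phi$ be a progressively measurable $\gamma(H',E)$-valued process with square integrable
paths. Let $\MM^\zeta$, for $\zeta$ in a dense subspace of $E^*$, be continuous local
martingales starting at zero, with covariations
$\int_0^t(\Phi^*\zeta,\Phi^*\zeta')_{H'}\,dr$. Then, on an extension of the stochastic
basis, $\MM^\zeta=\int_0^\cdot\Phi^*\zeta\,dW$ for an $H'$-cylindrical Wiener process $W$.
See \cite{Ondrejat}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{mild}]
Enumerate the functions $\one_De$, where $D$ runs through a countable algebra generating
the Borel sets of $M$, and $e$ through an orthonormal basis of $H$. Their span is dense in
$L^2(q_t;H)$ for every $(t,\omega)$. The Gram--Schmidt procedure in this space produces
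functions $f_i(t,\omega,u)$, jointly measurable for the progressive and Borel
$\sigma$-algebras. Each has norm $0$ or $1$, and the nonzero ones form an orthonormal
basis. Define $\Phi(t)$ on the unit vectors of $\ell^2$ by
\[
\Phi(t)e_i=\one_{\{t\le\tau\}}\int_MG(t,X(t),u)f_i(t,u)\,q_t(du),
\]
with $\Phi(t)=0$ on the null set where $\int\|G\|^2dq_t=\infty$. This is the operator in
(i) composed with a partial isometry. So (i) and Jensen's inequality give
\eqref{Phibound}. By Parseval's identity, $Q^\zeta(t)=\int_0^t|\Phi^*\zeta|^2dr$. The last
identity also holds for $\Phi=\one_{[0,\tau]}G(\cdot,X)$ when $G$ does not depend on $u$.
Since $E$ is reflexive, $D(A^*)$ is dense in $E^*$. By polarisation, (ii) applies and
gives $\MM^\zeta=\int_0^\cdot\Phi^*\zeta\,dW$.

Let $f=\one_{[0,\tau]}\bar F(\cdot,X,q)$ and $Y=S_\cdot x_0+S*f+S\diamond\Phi$. By the
ordinary and stochastic Fubini theorems,
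\[
\seq{Y(t)-x_0,\zeta}+\int_0^t\bigl(\seq{Y,A^*\zeta}-\seq{f,\zeta}\bigr)\,dr
=\int_0^t\Phi^*\zeta\,dW,\qquad\zeta\in D(A^*).
\]
This identity proves the converse statement of the lemma. It also shows that $d=X-Y$
satisfies $\seq{d(t),\zeta}=-\int_0^t\seq{d,A^*\zeta}\,dr$ for $t\le\tau$. The
exceptional null set can be chosen independent of $\zeta$, because $D(A^*)$ is separable
in the graph norm. Hence $z(t)=\int_0^td(r)\,dr$ lies in $D(A)$ and is a classical
solution of $z'=-Az$, $z(0)=0$, on $[0,\tau]$. So $z=0$, and \eqref{mildeq} follows.
\end{proof}

\end{document}
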